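\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\cD}{\mathcal{D}}
\newcommand*{\cF}{\mathcal{F}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}

\begin{document}

\title[Divisors of monotone Gaussian laws]{Cram\'er's theorem for monotone convolution\\[0.1cm] in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Divisibility is studied in the semigroup of positive characters of the shuffle Hopf algebra of non-commutative probability, whose product is monotone convolution. Cram\'er's decomposition theorem is false for free convolution, and false for monotone convolution on the real line. It is shown to be true for monotone convolution in every dimension $d\ge 2$: up to translations, the only divisors of a non-collinear monotone Gaussian law are the members of its own convolution semigroup. It is then shown that a second basic fact is reversed in dimension two. On the line, a compactly supported law with injective reciprocal Cauchy transform is a limit of infinitesimal monotone arrays. In two or more variables this fails, even under injectivity at all matrix levels.
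\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Free, boolean and monotone independence each come with their own cumulants \cite{NS,SW,HS}, and therefore with their own Gaussian laws, namely those whose cumulants vanish beyond order two. The limit theory around these laws is well developed, and in the monotone case it is still growing, see e.g.~\cite{Mu,FHS,Je,SH}. Less is known about their decompositions. In classical probability, Cram\'er's theorem \cite{Cr} says that independent summands of a Gaussian vector are Gaussian. The boolean analogue is elementary. Bercovici and Voiculescu \cite{BV} proved that the free analogue is false. The monotone analogue fails on the real line too, since the arcsine law is the monotone convolution of a Bernoulli law with a semicircle law.

Ebrahimi-Fard and Patras \cite{EP} described the three families of multivariate cumulants as three logarithms on a single group of Hopf algebra characters. The product of this group is monotone convolution \cite{EP2}, and the monotone Gaussian laws lie on the one-parameter subgroups generated by quadratic infinitesimal characters. This theory is algebraic and takes no account of positivity. The characters that are laws of self-adjoint variables form only a semigroup, and two classical questions arise for it. What are the divisors of a Gaussian law? Which laws are limits of products of many small factors?

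The present work shows that the answers known in one variable are both reversed in two or more variables. Let $\gamma_C$ be the monotone Gaussian law with covariance matrix $C$, and assume that the real part of $C$ has rank at least two. Our main result (Theorem \ref{thm:cramer}) is that for centred laws $\mu,\nu$,
$$
	\mu\rhd\nu=\gamma_C \quad\Longleftrightarrow\quad \mu=\gamma_{(1-c)C},\ \ \nu=\gamma_{cC}\ \text{ for some } c\in[0,1].
$$
The conclusion concerns the full joint laws, and no boundedness is assumed. It is more rigid than the classical one, where the covariance may be split in any way. It implies a converse to the monotone central limit theorem with no negligibility hypothesis (Corollary \ref{cor:stability}). We know of no earlier result on the divisors of multivariate laws under monotone convolution.

The source of the rigidity is that a quadric $\{z^{T}Cz=\mathrm{const}\}$ in $\C^d$ is unbounded when the rank is at least two. Along such quadrics, a certain two-point function of each divisor is entire, zero-free and of controlled growth, so that its logarithm is a polynomial. This step is modelled on the classical proof of Cram\'er's theorem by Hadamard factorization. Since zeros have integer multiplicities, it follows that the divisors have injective reciprocal Cauchy transforms, which excludes the Bernoulli law and identifies all one-dimensional marginals. An induction on boolean cumulants then gives the joint laws.

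The second question was answered on the line by Franz, Hasebe and Schlei\ss inger \cite{FHS}, through Loewner's theory: a compactly supported law is a limit of infinitesimal monotone arrays exactly when its reciprocal Cauchy transform is injective. See also \cite{SH} for Khintchine's theorem on the line, and \cite{Je} for operator-valued Loewner chains. We show that injectivity is not sufficient when $d\geq 2$, even if it is required for all matrix pencils (Theorem \ref{thm:loewner}). The counterexample is the multivariate version of the convolution of Bernoulli and semicircle laws mentioned above.

\medskip

Section \ref{sec:laws} sets up laws, their product and the Gaussian laws. Section \ref{sec:twopoint} introduces the two-point function and proves the general statements on marginals that we need. Section \ref{sec:cramer} contains the proof of Cram\'er's theorem, and Section \ref{sec:arrays} treats infinitesimal arrays.

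\section{Laws as characters}
\label{sec:laws}

Throughout, $\cP=\C\langle x_1,\dots,x_d\rangle$ with $x_i^*=x_i$, and $x_z=\sum_i z_ix_i$ for $z\in\C^d$. The same subscript notation is used for all $d$-tuples. Inner products are linear in the second argument, and $\C^+$ is the open upper half-plane. A \emph{law} is a linear form $\mu$ on $\cP$ with $\mu(1)=1$ and $\mu(p^*p)\geq 0$ for all $p$. Convergence of laws means convergence on each word.

\subsection{Monotone convolution as a group law}
\label{ssec:group}

Let $w$ be a word of length $n$ and $S\subseteq[n]$. We write $w_S$ for the corresponding subword, and we call the maximal intervals of $[n]\setminus S$ the \emph{gaps} of $S$. For unital linear forms $\mu,\nu$ set
\begin{equation}
\label{product}
	(\mu\rhd\nu)(w):=\sum_{S\subseteq[n]}\mu(w_S)\prod_{J\text{ gap of }S}\nu(w_J).
\end{equation}
Unital forms correspond to characters of the Hopf algebra of \cite{EP}, and \eqref{product} is their convolution product. They therefore form a group, in which products and inverses are given on each word by polynomial formulas. By \cite{EP}, the monotone, free and boolean cumulants $\rho,\kappa,\beta$ of $\mu$ are the infinitesimal characters such that
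$$
	\mu=\exp^*(\rho)=\exp^\prec(\kappa)=\exp^\succ(\beta), \qquad\text{and moreover}\qquad \mu^{-1}=\exp^\succ(-\kappa).
$$
Here $\exp^*$ is the exponential of the group, while $\exp^\prec$ and $\exp^\succ$ are the sums over non-crossing and over interval partitions, respectively. We write $\beta_\mu$ for the boolean cumulants of $\mu$.

Suppose that a law $\mu$ is realized by symmetric operators $X_i$ on a pre-Hilbert space $H$ with unit vector $\Omega$, for instance by the GNS construction. Let $P$ be the projection onto $\C\Omega$, and put $Q:=1-P$, $T_i:=QX_iQ$ and $\xi_i:=QX_i\Omega$. Inserting $1=P+Q$ between consecutive letters of a word gives
\begin{equation}
\label{boolean}
	\beta_\mu(x_i)=\mu(x_i),\qquad \beta_\mu(x_iwx_j)=\langle \xi_i,w(T)\xi_j\rangle .
\end{equation}
In particular $\beta_\mu(p^*p)\geq0$ whenever $p$ has no constant term.

\begin{lem}\label{lem:product}
If $\mu$ and $\nu$ are laws, then $\mu\rhd\nu$ is the law of $X_i^\mu\otimes P+1\otimes X_i^\nu$ in the vector $\Omega\otimes\Omega$. For a word $w$ of length $n\geq1$,
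\begin{equation}
\label{boolprod}
	\beta_{\mu\rhd\nu}(w)=\beta_\nu(w)+\sum_{1,n\in S\subseteq[n]}\beta_\mu(w_S)\prod_{J\text{ gap of }S}\nu(w_J),
\end{equation}
and $\beta_\nu(p^*p)\leq\beta_{\mu\rhd\nu}(p^*p)$ for $p$ without constant term.
\end{lem}

\begin{proof}
Expanding a product of these operators gives \eqref{product}. The orthogonal complement of $\Omega\otimes\Omega$ is $(\Omega\otimes QH_\nu)\oplus(QH_\mu\otimes H_\nu)$. In this decomposition,
$$
	T_i=T_i^\nu\oplus(T_i^\mu\otimes P+1\otimes X_i^\nu),\qquad \xi_i=\xi_i^\nu\oplus(\xi_i^\mu\otimes\Omega).
$$
The remaining claims follow from \eqref{boolean}.
\end{proof}

Thus $\rhd$ is monotone convolution. The means $\mu(x_i)$ and the covariances $\beta_\mu(x_ix_j)$ are additive under $\rhd$, and so is $\var(\mu):=\sum_i\beta_\mu(x_i^2)$. For $m\in\R^d$ let $\delta_m$ be evaluation at $m$. A centred law with $\var(\mu)=0$ is $\delta_0$, by \eqref{boolean}. Since $\delta_{-m}\rhd\delta_m=\delta_0$ is the unit, we have
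\begin{equation}
\label{centre}
	\mu\rhd\nu=(\mu\rhd\delta_{-m})\rhd(\delta_m\rhd\nu),
\end{equation}
so the left factor of a product can always be centred.

\begin{lem}\label{lem:compact}
Let $\mu_n,\nu_n$ be laws, with $\mu_n$ centred. If $\mu_n\rhd\nu_n$ converges, then $\mu_n$ and $\nu_n$ converge to laws along a subsequence.
\end{lem}

\begin{proof}
The means of $\nu_n$ converge. By Lemma \ref{lem:product} and the Cauchy--Schwarz inequality, $\beta_{\nu_n}(u^*u')$ is bounded in $n$ for all nonempty words $u,u'$. Hence $\nu_n$ converges along a subsequence, and so does $\mu_n=(\mu_n\rhd\nu_n)\rhd\nu_n^{-1}$.
\end{proof}

\subsection{Gaussian laws as exponentials}
\label{ssec:gauss}

\begin{defn}
Let $C$ be a positive semidefinite Hermitian $d\times d$ matrix. Let $\rho_C$ be the infinitesimal character with $\rho_C(x_ix_j)=C_{ij}$ that vanishes on words of all other lengths. The monotone Gaussian law with covariance $C$ is $\gamma_C:=\exp^*(\rho_C)$.
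\end{defn}

For example, $\gamma_C(x_ix_jx_kx_l)=C_{ij}C_{kl}+\frac12C_{il}C_{jk}$. The form $\gamma_C$ is the limit of the $n$-th monotone powers of the Bernoulli laws $\exp^\succ(\rho_C/n)$, so it is a law. It is the limit in the monotone central limit theorem \cite{Mu,HS}, and $\gamma_{sC}\rhd\gamma_{tC}=\gamma_{(s+t)C}$. For $d=1$ it is the arcsine law. We associate with $C$ the quadratic form
$$
	q(z):=z^TCz=z^T(\re C)z,\qquad z\in\C^d,
$$
where $\re C$ is the entrywise real part.

For comparison, let the boolean cumulants of two laws add up to $\rho_C$. Then both vanish on $u^*u$ for every word $u$ of length at least two, and by Cauchy--Schwarz they vanish beyond order two. This is the boolean Cram\'er theorem. No such argument is available for $\exp^*$, because monotone cumulants are neither additive nor positive.

\section{Resolvent vectors, two-point functions and marginals}
\label{sec:twopoint}

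\subsection{The two-point function}
\label{ssec:cocycle}

For a law $\mu$ we define formal power series in $z,w\in\C^d$ by
\begin{gather*}
	M_\mu(z):=\sum_{n\geq0}\mu(x_z^n)=\Big(1-\sum_{n\geq1}\beta_\mu(x_z^n)\Big)^{-1},\qquad
	\chi_\mu(z):=\Omega+\sum_{n\geq0}T_z^n\xi_z,\\
	E_\mu(z,w):=\langle\chi_\mu(\bar z),\chi_\mu(w)\rangle=1+\sum_{m,n\geq1}\beta_\mu(x_z^mx_w^n).
\end{gather*}
We call $E_\mu$ the \emph{two-point function}. The reciprocal Cauchy transform of $x_z$ is
$$
	F_{\mu,z}(\lambda):=\frac{\lambda}{M_\mu(z/\lambda)}=\lambda-\sum_{n\geq1}\beta_\mu(x_z^n)\lambda^{1-n}.
$$
On collinear arguments, the two-point function is its difference quotient:
\begin{equation}
\label{quotient}
	E_\mu(z/\lambda,z/\lambda')=\frac{F_{\mu,z}(\lambda)-F_{\mu,z}(\lambda')}{\lambda-\lambda'}.
\end{equation}

\begin{lem}\label{lem:cocycle}
In the realization of Lemma \ref{lem:product},
\begin{align}
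	\chi_{\mu\rhd\nu}(z)&=\chi_\mu\big(M_\nu(z)z\big)\otimes\chi_\nu(z), \label{chi}\\
	M_{\mu\rhd\nu}(z)&=M_\mu\big(M_\nu(z)z\big)\,M_\nu(z), \label{M}\\
	E_{\mu\rhd\nu}(z,w)&=E_\mu\big(M_\nu(z)z,M_\nu(w)w\big)\,E_\nu(z,w). \label{E}
\end{align}
In particular, $F_{\mu\rhd\nu,z}=F_{\mu,z}\circ F_{\nu,z}$.
\end{lem}

\begin{proof}
We have $(1-X_z)\chi_\mu(z)=\Omega/M_\mu(z)$, and $\chi_\mu$ is the only series with $\langle\Omega,\chi_\mu\rangle=1$ that is mapped by $1-X_z$ to a multiple of $\Omega$. Put $z'=M_\nu(z)z$. Then
$$
	(1-X_z^\mu\otimes P-1\otimes X_z^\nu)\big(\chi_\mu(z')\otimes\chi_\nu(z)\big)
	=\frac{(1-X^\mu_{z'})\chi_\mu(z')\otimes\Omega}{M_\nu(z)}=\frac{\Omega\otimes\Omega}{M_\mu(z')M_\nu(z)}.
$$
This proves \eqref{chi} and \eqref{M}. Taking inner products gives \eqref{E}.
\end{proof}

For a Gaussian law these series can be computed, and they continue to the domain
$$
	\cD:=\{z\in\C^d:\ q(z)\notin[\tfrac12,\infty)\},
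$$
which is star-shaped about $0$ and stable under complex conjugation. The continuation is inherited by all divisors.

\begin{lem}\label{lem:continuation}
Let $\mu\rhd\nu=\gamma_C$ with $\mu,\nu$ centred. Then $F_{\gamma_C,z}(\lambda)=\sqrt{\lambda^2-2q(z)}$. The series $1/M_\nu$ is the Taylor series of a holomorphic function on $\cD$. The series
$$
	E_\nu(z,w)\qquad\text{and}\qquad \widetilde E(z,w):=E_\mu\big(M_\nu(z)z,M_\nu(w)w\big)
$$
are the Taylor series of holomorphic functions on $\cD\times\cD$ without zeros. There is a constant $K$ such that
\begin{equation}
\label{growth}
	|\widetilde E(z,w)|\leq e^{K(|z|^2+|w|^2)}\qquad\text{whenever } |q(z)|,|q(w)|\leq\tfrac14 .
\end{equation}
\end{lem}

\begin{proof}
Write $M_t,E_t$ for the series of $\gamma_{tC}$. Their coefficients are polynomials in $t$, and
$$
	M_h(z)=1+h\,q(z)+O(h^2),\qquad E_h(z,w)=1+h\,z^TCw+O(h^2).
$$
Applying \eqref{M} and \eqref{E} to $\gamma_{hC}\rhd\gamma_{tC}$ gives $\partial_tM_t=qM_t^3$ and $\partial_tE_t=z^TCw\,M_t(z)M_t(w)E_t$. Therefore
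\begin{equation}
\label{gaussE}
	M_t(z)=(1-2tq(z))^{-1/2},\qquad E_1(z,w)=\exp\Big(z^TCw\int_0^1M_t(z)M_t(w)\,dt\Big).
\end{equation}
The first formula gives $F_{\gamma_C,z}$.

Let $f(z)\in L^2([0,1],\C^d)$ be the function $t\mapsto M_t(z)C^{1/2}z$. It depends holomorphically on $z\in\cD$, and $E_1(z,w)=\exp\langle f(\bar z),f(w)\rangle$. So the exponential vector $\operatorname{Exp}f(z)$ in the symmetric Fock space is holomorphic on $\cD$, and its Taylor coefficients at $0$ have the same inner products as the coefficients of $\chi_{\mu\rhd\nu}$. By the identity theorem, all its values lie in the closed span of these Taylor coefficients. Transporting it by the resulting isometry, we obtain a holomorphic map $\chi$ from $\cD$ to the completion of $H_\mu\otimes H_\nu$, with Taylor series $\chi_{\mu\rhd\nu}$ and with $\langle\chi(\bar z),\chi(w)\rangle=E_1(z,w)$.

Pair $\chi$ with $\Omega$ in the second tensor factor, respectively in the first. By \eqref{chi}, this gives holomorphic continuations to $\cD$ of $\chi_\mu(M_\nu(z)z)$, respectively of $\chi_\nu(z)$. Both have norm at most $\|\chi(z)\|$. Hence $1/M_\nu(z)=1-\langle\xi^\nu_{\bar z},\chi_\nu(z)\rangle$, $E_\nu$ and $\widetilde E$ continue holomorphically. The identity $\widetilde EE_\nu=E_1$ persists on $\cD\times\cD$, so neither factor vanishes. Finally $\|\chi(z)\|^2=\exp\|f(z)\|^2$, and $|M_t(z)|^2\leq2$ when $|q(z)|\leq\frac14$. This gives \eqref{growth}.
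\end{proof}

\subsection{One-dimensional marginals}
\label{ssec:marginals}

Let $\mu$ be centred and $v\in\R^d$, and suppose that the series $F_{\mu,v}$ converges near infinity. The numbers $\beta_\mu(x_v^{n+2})=\langle\xi_v,T_v^n\xi_v\rangle$ are then the moments of a positive measure $\tau$ on a compact interval $[-R,R]$. The assignment $T_v^n\xi_v\mapsto x^n$ identifies the closed span of these vectors with $L^2(\tau)$, and
\begin{equation}
\label{levy}
	F_{\mu,v}(\lambda)=\lambda-\int\frac{d\tau(x)}{\lambda-x},\qquad \chi_\mu(rv)=\Omega+\frac{r}{1-rx}.
\end{equation}
So $F_{\mu,v}$ preserves the upper and the lower half-plane, and $r\mapsto\chi_\mu(rv)$ is holomorphic on the connected set
$$
	U_R:=\C\setminus\{r\in\R:\ |r|\geq1/R\}.
$$
If $F_{\mu,v}(\lambda)=\sqrt{\lambda^2-2c}$, then $\tau$ is the measure $\tau_c$ with density $\frac1\pi\sqrt{2c-x^2}$ on $[-\sqrt{2c},\sqrt{2c}]$.

\begin{lem}\label{lem:squares}
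Let $F_1,F_2$ be odd functions of the form \eqref{levy}, both injective on $\C^+$, such that $F_1\circ F_2(\lambda)=\sqrt{\lambda^2-2}$. Then there is $c\in[0,1]$ with $F_1(\lambda)=\sqrt{\lambda^2-2(1-c)}$ and $F_2(\lambda)=\sqrt{\lambda^2-2c}$.
\end{lem}

\begin{proof}
We have $F_j(-\bar\lambda)=-\overline{F_j(\lambda)}$. If $F_j(\lambda)$ were purely imaginary for some $\lambda$ in the open first quadrant, then $F_j(-\bar\lambda)=F_j(\lambda)$, contradicting injectivity. Since $F_j(\lambda)\sim\lambda$ at infinity, $F_j$ maps this quadrant into itself.

Thus $\varphi_j(u):=F_j(\sqrt u)^2$ maps $\C^+$ into itself. At infinity $\varphi_j(u)=u-2c_j+O(1/u)$, where $c_j\geq 0$ is the mass of the measure in \eqref{levy}. The Nevanlinna representation gives $\im\varphi_j(u)\geq\im u$. As $\varphi_1\circ\varphi_2(u)=u-2$, equality holds for both functions on an open set. Hence $\varphi_j(u)=u-2c_j$ and $c_1+c_2=1$.
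\end{proof}

\subsection{From marginals to joint laws}
\label{ssec:lifting}

A non-commutative law is not determined by the laws of the linear combinations of its variables, so there is no Cram\'er--Wold device. The following result replaces it for divisors. The product need not be Gaussian here.

\begin{prop}\label{prop:lifting}
Let $\mu,\nu,\mu',\nu'$ be centred laws with $\mu\rhd\nu=\mu'\rhd\nu'$. Suppose that there are $c,c'>0$ and a basis of $\R^d$ such that, for every vector $v$ of this basis,
$$
	F_{\mu,v}(\lambda)=F_{\mu',v}(\lambda)=\sqrt{\lambda^2-2c'},\qquad F_{\nu,v}(\lambda)=F_{\nu',v}(\lambda)=\sqrt{\lambda^2-2c}.
$$
Then $\mu=\mu'$ and $\nu=\nu'$.
\end{prop}

\begin{proof}
Take as letters the elements $x_v$, with $v$ in the basis. We prove the following statement by induction on $n$:
\begin{quote}
$\beta_\mu=\beta_{\mu'}$ and $\beta_\nu=\beta_{\nu'}$ on all nonempty words $x_v^ku$, where $x_v$ is a letter, $k\geq0$ and $u$ has length at most $n$.
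\end{quote}
This class of words is stable under taking subwords, so the statement also gives $\nu=\nu'$ on it. For $n=0$ it is the hypothesis.

Assume the statement for $n-1$, and fix a letter $x_v$ and a word $u$ of length $n\geq1$. The case $k=0$ is already covered, since $u$ is a letter followed by a word of length $n-1$. For $k\geq1$ put
$$
	\Delta_\mu(k):=(\beta_\mu-\beta_{\mu'})(x_v^ku),\qquad \Delta_\nu(k):=(\beta_\nu-\beta_{\nu'})(x_v^ku).
$$
Write \eqref{boolprod} for $w=x_v^ku$ and for both factorizations, and subtract. No gap contains the last position, so $\nu$ and $\nu'$ agree on all gaps. Also $\beta_\mu(w_S)=\beta_{\mu'}(w_S)$ unless $S$ contains all the positions of $u$. In that case $w_S=x_v^ju$ with $j\geq1$, and each of these $j$ letters is followed by a gap, possibly empty, which is a power of $x_v$. Summing over $k$ and writing $F=F_{\nu,v}$, we get
\begin{equation}
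\label{discrepancy}
	g_\nu(\lambda)+g_\mu(F(\lambda))=0,
\end{equation}
where $g_\mu(\lambda):=\sum_{k\geq1}\Delta_\mu(k)\lambda^{-k}$ and $g_\nu(\lambda):=\sum_{k\geq1}\Delta_\nu(k)\lambda^{-k}$.

By \eqref{boolean}, $\beta_\nu(x_v^ku)=\langle T_v^{k-1}\xi_v,\zeta\rangle$ for a vector $\zeta$ that does not depend on $k$. Project $\zeta$ onto the closed span of the $T_v^j\xi_v$, which is $L^2(\tau_c)$, and do the same for the other three laws. This yields $f_\nu\in L^2(\tau_c)$ and $f_\mu\in L^2(\tau_{c'})$ such that
$$
	g_\nu(\lambda)=\int\frac{f_\nu(x)\,d\tau_c(x)}{\lambda-x},\qquad g_\mu(\lambda)=\int\frac{f_\mu(x)\,d\tau_{c'}(x)}{\lambda-x}.
$$
With $\alpha=\sqrt{2c}$, the function $F$ maps $\C\setminus[-\alpha,\alpha]$ conformally onto $\C\setminus[-i\alpha,i\alpha]$. By \eqref{discrepancy}, $g_\mu$ agrees near infinity with $-g_\nu\circ F^{-1}$, which is holomorphic on the latter domain. The two functions therefore agree on each open half-plane with the slit removed, and $g_\mu$ is holomorphic across $\R\setminus\{0\}$. By Stieltjes inversion, the measure $f_\mu\,d\tau_{c'}$ is carried by $\{0\}$. Since $\tau_{c'}$ has no atom, this measure is zero. Hence $g_\mu=0$, and $g_\nu=0$ by \eqref{discrepancy}.
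\end{proof}

\section{Divisors of Gaussian laws}
\label{sec:cramer}

\begin{thm}\label{thm:cramer}
Let $C$ be a positive semidefinite Hermitian matrix such that $\re C$ has rank at least two, and let $\mu,\nu$ be laws with $\mu\rhd\nu=\gamma_C$. Then there are $c\in[0,1]$ and $m\in\R^d$ such that
$$
	\mu=\gamma_{(1-c)C}\rhd\delta_m,\qquad \nu=\delta_{-m}\rhd\gamma_{cC}.
$$
If $\re C$ has rank one, then $\gamma_C$ has factorizations that are not of this form.
\end{thm}

We first look at one variable, where the obstacle is visible. Take $C=1$ and $\nu(x^2)=c$, with both factors centred. In degree four, \eqref{boolprod} reads
$$
	\tfrac12=\beta_\mu(x^4)+\beta_\nu(x^4)+c(1-c).
$$
Gaussian factors give the solution $\beta_\mu(x^4)=\frac12(1-c)^2$, $\beta_\nu(x^4)=\frac12c^2$. Positivity only requires these two numbers to be nonnegative, and there are indeed other solutions. The Bernoulli and semicircle laws of variance $\frac12$ have
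\begin{equation}
\label{exotic}
	F_\mu(\lambda)=\lambda-\frac1{2\lambda},\qquad F_\nu(\lambda)=\frac{\lambda+\sqrt{\lambda^2-2}}{2},
\end{equation}
so that $F_\mu\circ F_\nu(\lambda)=\sqrt{\lambda^2-2}$. Here $F_\mu$ is not injective on $\C^+$. By Lemma \ref{lem:squares}, this is the phenomenon that a second variable must rule out.

\begin{proof}[Proof of Theorem \ref{thm:cramer}]
If $\re C$ has rank one, then $C$ vanishes on the real kernel of $\re C$, so $C=uu^T$ with $u\in\R^d$. The images of the laws \eqref{exotic} under $x\mapsto(u_1x,\dots,u_dx)$ are then non-Gaussian factors of $\gamma_C$.

Assume now that the rank is at least two. By \eqref{centre} we may suppose that $\mu$ and $\nu$ are centred. Let $v_1,v_2\in\R^d$ be orthonormal for $\re C$, and put
$$
	v(\theta):=\cos\theta\,v_1+\sin\theta\,v_2,\qquad\theta\in\C .
$$
Then $q(v(\theta))=1$ for every complex $\theta$.

\smallskip
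\emph{Step 1: the marginals do not depend on $\theta$.} For $\lambda\notin[-\sqrt2,\sqrt2]$ we have $v(\theta)/\lambda\in\cD$. By Lemma \ref{lem:continuation} and \eqref{quotient}, the function $F_{\nu,v(\theta)}$ is holomorphic and injective on $\C\setminus[-\sqrt2,\sqrt2]$. The area theorem for injective functions on the exterior of a disc \cite[Ch.~2]{Du} gives
$$
	|\beta_\nu(x_{v(\theta)}^n)|\leq2^{n/2},\qquad n\geq2,\ \theta\in\C .
$$
Each $\beta_\nu(x_{v(\theta)}^n)$ is thus a bounded entire function of $\theta$, and is constant. So $F_2:=F_{\nu,v(\theta)}$ does not depend on $\theta$. It is odd, because $v(\pi)=-v(0)$.

By Lemma \ref{lem:cocycle}, $F_1:=F_{\mu,v(\theta)}$ satisfies $F_1\circ F_2(\lambda)=\sqrt{\lambda^2-2}$. Hence $F_1$ is also independent of $\theta$, odd, and convergent near infinity. Both functions have the form \eqref{levy}, and $F_2$ is injective on $\C^+$.

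\smallskip
\emph{Step 2: the logarithm of $E_\mu$ is a trigonometric polynomial.} Since $\cD\times\cD$ is simply connected, $\widetilde E$ has a holomorphic logarithm there, which we normalize to vanish at the origin. Fix $s,s'\in\C$ with $|s|,|s'|\leq\frac12$. The function
$$
	h(\theta):=\log\widetilde E\big(sv(\theta),s'v_1\big)
$$
is entire and $2\pi$-periodic, say $h(\theta)=\sum_{n\in\mathbb Z}h_ne^{in\theta}$. By \eqref{growth}, $\re h(x+iy)\leq K'e^{2|y|}$ for some $K'$. The mean of $\re h(x+iy)$ over a period in $x$ is $\re h_0$, so the mean of $|\re h(x+iy)|$ is $O(e^{2|y|})$. Taking Fourier coefficients of $\re h$ gives
$$
	|h_ne^{-ny}+\bar h_{-n}e^{ny}|=O(e^{2|y|}),\qquad y\in\R .
$$
Hence $h_n=0$ for $|n|\geq3$.

For real $\theta$ define
$$
	L_\theta(r,r'):=E_\mu\big(rv(\theta),r'v_1\big)=\big\langle\chi_\mu(\bar r\,v(\theta)),\chi_\mu(r'v_1)\big\rangle .
$$
By \eqref{levy} and Step 1, all the $L_\theta$ are holomorphic on a common domain $U_R\times U_R$, and $L_\theta(0,r')=1$. Also by Step 1, $r(s):=sM_\nu(sv(\theta))=1/F_2(1/s)$ does not depend on $\theta$, and it is invertible near $s=0$. Since
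$$
	\widetilde E\big(sv(\theta),s'v_1\big)=L_\theta\big(r(s),r(s')\big),
$$
we conclude that for $(r,r')$ near the origin, $\theta\mapsto\log L_\theta(r,r')$ is a trigonometric polynomial of degree at most two.

\smallskip
\emph{Step 3: $F_1$ is injective.} Choose five real angles $\theta_1,\dots,\theta_5$, distinct modulo $2\pi$, and let $p_1,\dots,p_5$ be the corresponding interpolating trigonometric polynomials of degree two. By Step 2, for every real $\theta$,
\begin{equation}
\label{interpolation}
	\frac{\partial_rL_\theta}{L_\theta}=\sum_{j=1}^5p_j(\theta)\,\frac{\partial_rL_{\theta_j}}{L_{\theta_j}}
\end{equation}
near the origin. After clearing denominators, this identity extends to $U_R\times U_R$. Fix $r'\in U_R$. None of the functions $L_\theta(\cdot,r')$ is identically zero, so \eqref{interpolation} holds between meromorphic functions of $r\in U_R$. Taking residues at a point $r$, we find
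$$
	\ord_rL_\theta(\cdot,r')=\sum_{j=1}^5p_j(\theta)\ord_rL_{\theta_j}(\cdot,r').
$$
The left-hand side is an integer and the right-hand side is continuous in $\theta$. So the order of vanishing does not depend on $\theta$. In particular, $L_0$ and $L_\pi$ have the same zeros.

Let $\lambda,\lambda'\in\C^+$. By \eqref{quotient},
$$
	L_0\Big(\frac1\lambda,\frac1{\lambda'}\Big)=\frac{F_1(\lambda)-F_1(\lambda')}{\lambda-\lambda'},\qquad
	L_\pi\Big(\frac1\lambda,\frac1{\lambda'}\Big)=\frac{F_1(-\lambda)-F_1(\lambda')}{-\lambda-\lambda'} .
$$
The second expression is not zero, because $F_1(-\lambda)$ and $F_1(\lambda')$ lie in opposite half-planes. Hence the first is not zero, and $F_1$ is injective on $\C^+$.

\smallskip
\emph{Step 4: the joint laws.} By Lemma \ref{lem:squares}, there is $c\in[0,1]$ such that for all $\theta$,
\begin{equation}
\label{arcsine}
	F_{\mu,v(\theta)}(\lambda)=\sqrt{\lambda^2-2(1-c)},\qquad F_{\nu,v(\theta)}(\lambda)=\sqrt{\lambda^2-2c}.
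\end{equation}
Complete $v_1,v_2$ to a basis $v_1,\dots,v_d$ of $\R^d$ with $q(v_i)=1$, choosing $v_3,\dots,v_d$ so close to $v_2$ that $q$ is positive definite on each plane spanned by $v_1$ and $v_i$, $i\geq2$. Steps 1--3 apply in each of these planes. They give the same value $c=\nu(x_{v_1}^2)$ every time, so \eqref{arcsine} holds in all the directions $v_i$.

If $c=0$ then $\nu=\delta_0$, and if $c=1$ then $\mu=\delta_0$. Otherwise, Proposition \ref{prop:lifting} applies with $\mu'=\gamma_{(1-c)C}$ and $\nu'=\gamma_{cC}$, and gives $\mu=\mu'$, $\nu=\nu'$.
\end{proof}

The theorem is stable under limits. If a sum of monotonically independent vectors is nearly Gaussian, then so is every summand and every sum of consecutive summands, however large their variances are.

\begin{cor}\label{cor:stability}
Let $\re C$ have rank at least two, and let $\mu_{n,k}$ be centred laws such that $\mu_{n,1}\rhd\cdots\rhd\mu_{n,k_n}\to\gamma_C$. For $1\leq j\leq l\leq k_n$ put
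$$
	\mu_n^{j,l}:=\mu_{n,j}\rhd\cdots\rhd\mu_{n,l},\qquad t_n^{j,l}:=\var(\mu_n^{j,l})/\operatorname{Tr}C .
$$
Then for every word $w$,
$$
	\max_{j\leq l}\big|\mu_n^{j,l}(w)-\gamma_{t_n^{j,l}C}(w)\big|\longrightarrow0 .
$$
\end{cor}

\begin{proof}
Choose any indices $j_n\leq l_n$ and split the product into three factors, the middle one being $\mu_n^{j_n,l_n}$. By Lemma \ref{lem:compact}, applied twice, every subsequence has a further subsequence along which the three factors converge, to centred laws $\mu',\mu,\mu''$ with $\mu'\rhd\mu\rhd\mu''=\gamma_C$. Theorem \ref{thm:cramer} gives $\mu\rhd\mu''=\gamma_{cC}$. If $c=0$ then $\mu=\delta_0$, and if $c>0$ a second application gives $\mu=\gamma_{tC}$ for some $t$. In both cases the parameter is the limit of $t_n^{j_n,l_n}$, by comparison of variances.
\end{proof}

\section{Limits of infinitesimal arrays}
\label{sec:arrays}

We turn to the second question of the introduction.

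\begin{defn}
A law is a monotone limit if it is the limit of products of laws $\mu_{n,1}\rhd\cdots\rhd\mu_{n,k_n}$ with $\max_k\var(\mu_{n,k})\to0$.
\end{defn}

To formulate injectivity in several variables, let $\mu$ be a centred law whose GNS operators are bounded. For a \emph{pencil} $b=(b_0,b_1,\dots,b_d)$ of complex $n\times n$ matrices, write $b(T):=b_0\otimes1-\sum_ib_i\otimes T_i$. When $b(T)$ is invertible, set
\begin{equation}
\label{pencilF}
	F_\mu(b):=b_0-\sum_{i,j}b_i\,\big\langle\xi_i,b(T)^{-1}\xi_j\big\rangle\,b_j ,
\end{equation}
where the inner product acts on the second tensor factor. This is the Schur complement of $b(T)$ in $b(X)$. It is therefore the inverse of $\langle\Omega,b(X)^{-1}\Omega\rangle$ whenever $b(X)$ is invertible too.

\begin{defn}
The law $\mu$ is univalent if, for every $n$ and all $b_1,\dots,b_d$, the map $b_0\mapsto F_\mu(b)$ is injective on the set where $b(T)$ is invertible.
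\end{defn}

For Hermitian $b_1,\dots,b_d$ this set contains the matricial upper half-plane. So the condition is at least as strong as injectivity of the usual operator-valued reciprocal Cauchy transforms. For $d=1$, univalent laws are monotone limits by \cite{FHS}.

Let $\cF$ be the full Fock space over $\C^d$, with basis $(e_w)$ indexed by words, vacuum $\Omega$ and creation operators $\ell_ie_w=e_{iw}$. Let $\sigma$ be the law of the semicircular system $s_i=\ell_i+\ell_i^*$. For $a\in[0,1]^d$ let $\mu_a$ be the law of
$$
	X_i:=s_i+\big(\sqrt{1+a_i}-1\big)(\ell_iP+P\ell_i^*).
$$
The space $Q\cF$ is the direct sum of the $d$ branches $\cF\otimes e_j$. On each branch $T_i$ acts as $s_i$, and $\xi_j=\sqrt{1+a_j}\,e_j$. Hence
\begin{equation}
\label{mua}
	\beta_{\mu_a}(x_iwx_j)=\delta_{ij}(1+a_i)\,\sigma(w).
\end{equation}
By \eqref{boolprod}, $\mu_a$ is the monotone convolution of the Bernoulli law with covariance $\diag(a)$ and the law $\sigma$. For $d=1$ and $a=1$ it is the arcsine law, as in \eqref{exotic}. For equal $a_i$ these are, up to scaling, the $t$-Gaussian systems of Bo\.zejko and Wysocza\'nski \cite{BW}. In that case the threshold below is the one at which Ricard \cite{Ri} found that their von Neumann algebra acquires a type I summand.

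\begin{thm}\label{thm:loewner}
For every $a\in[0,1]^d$ the law $\mu_a$ is univalent. If $\sum_ia_i^2>1$, it is not a monotone limit. In particular, for every $d\geq2$ there are univalent laws that are not monotone limits.
\end{thm}

\begin{proof}
\emph{Univalence.} The operator $b(T)$ is a direct sum of copies of $b(s)$. Assume that it is invertible and put $G:=\langle\Omega,b(s)^{-1}\Omega\rangle$. The Schur complement formula for $b(s)$ shows that $G$ is invertible, with $G^{-1}=b_0-\sum_ib_iGb_i$. By \eqref{pencilF},
\begin{equation}
\label{Fa}
	F_{\mu_a}(b)=G^{-1}-\sum_ia_ib_iGb_i .
\end{equation}
Write $b(s)^{-1}(1\otimes\Omega)=\sum_w\Psi_w\otimes e_w$. Restricting the equation to the branch $\cF\otimes e_j$ gives $\Psi_{wj}=\Psi_wb_jG$. Therefore $\Psi_w=Gb_{w_1}G\cdots b_{w_k}G$ for $w=w_1\cdots w_k$, and $\sum_w\|\Psi_w\|^2<\infty$.

Let $b'$ be a second such pencil, with $b_i'=b_i$ for $i\geq1$ and $F_{\mu_a}(b')=F_{\mu_a}(b)$. Define $G'$ and $\Psi'_w$ accordingly, and put $D:=G-G'$. By \eqref{Fa},
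$$
	D=-\sum_ia_i\,Gb_iDb_iG' .
$$
Iterating $k$ times gives
$$
	D=(-1)^k\sum_{|w|=k}a_{w_1}\cdots a_{w_k}\,\Psi_w\,G^{-1}DG'^{-1}\,\Psi'_{w^*},
$$
where $w^*$ is the reversed word. As $a_i\leq1$, the right-hand side tends to zero by the Cauchy--Schwarz inequality. Hence $G=G'$, and so $b_0=b_0'$.

\smallskip
\emph{A consequence of being a monotone limit.} Suppose that $\mu_a$ is a monotone limit, and let $0<\varepsilon<\var(\mu_a)$. Cut each product of the array into two factors, in such a way that the variance of the left one tends to $\varepsilon$. By \eqref{centre} and Lemma \ref{lem:compact}, we obtain centred laws $\lambda_\varepsilon,\nu_\varepsilon$ with
$$
	\mu_a=\lambda_\varepsilon\rhd\nu_\varepsilon,\qquad\var(\lambda_\varepsilon)=\varepsilon .
$$
By Lemma \ref{lem:compact} again, $\lambda_\varepsilon\to\delta_0$ and $\nu_\varepsilon\to\mu_a$ along a sequence $\varepsilon\to0$.

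The form $\eta_\varepsilon(w):=\varepsilon^{-1}\sum_i\beta_{\lambda_\varepsilon}(x_iwx_i)$ is a law. Formulas \eqref{boolprod} and \eqref{mua} give
$$
	\var(\mu_a)\,\sigma(w)=\sum_i\beta_{\nu_\varepsilon}(x_iwx_i)+\varepsilon\,(\eta_\varepsilon\rhd\nu_\varepsilon)(w).
$$
So $\eta_\varepsilon\rhd\nu_\varepsilon$ is dominated by a multiple of $\sigma$, and it extends to a state of the $C^*$-algebra $C^*(s)$ generated by $s_1,\dots,s_d$. Along a subsequence these states converge to a state $\omega$ of $C^*(s)$. Then $\eta_\varepsilon$ converges to the law $\eta:=\omega\rhd\mu_a^{-1}$, and $\omega=\eta\rhd\mu_a$.

The values of $\omega$ on words grow at most exponentially with the length. The same holds for the free cumulants $\kappa$ of $\mu_a$ \cite[Lect.~13]{NS}, hence for $\mu_a^{-1}=\exp^\succ(-\kappa)$, and hence for $\eta$ by \eqref{product}. By repeated use of Cauchy--Schwarz, the GNS operators $Z_i$ of $\eta$ are bounded. Let $\mathcal K$ be their Hilbert space, with cyclic vector $\zeta$. The operators
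$$
	Y_i:=Z_i\otimes P+1\otimes X_i
$$
have law $\omega$ in the vector $\zeta\otimes\Omega$. On the cyclic subspace $\mathcal M$ generated by this vector, $s_i\mapsto Y_i$ thus defines a representation of $C^*(s)$.

\smallskip
\emph{The contradiction.} Let $N:=\sum_ia_i^2>1$ and $p_i:=a_i/N$, so that $\sum_ip_i^2=1/N<1$. With matrix units $\mathsf e_{jk}$ on $\C^{d+1}$, $0\leq j,k\leq d$, consider the pencil
$$
	b_i:=\sqrt{p_i}\,(\mathsf e_{0i}+\mathsf e_{i0})\quad(1\leq i\leq d),\qquad b_0:=1+\sum_ib_i^2 .
$$
We use a factorization of the kind that underlies Lehner's norm formulas \cite{Le}. With $\Lambda:=\sum_ib_i\otimes\ell_i$, we have $b(s)=(1-\Lambda)^*(1-\Lambda)$. Moreover $\|\Lambda^k\|^2=\|\Theta^k(1)\|$, where $\Theta(h):=\sum_ib_ihb_i$. On diagonal matrices,
$$
	\Theta\big(\diag(h_0,\dots,h_d)\big)=\diag\Big(\sum_ip_ih_i,\ p_1h_0,\dots,p_dh_0\Big),
$$
so that $\Theta^3=\Theta/N$ there. Hence $\Lambda$ has spectral radius less than one, and $b(s)$ is positive and invertible. Since $\Lambda^*$ annihilates $\C^{d+1}\otimes\Omega$, we have $G=1$. Then \eqref{Fa} gives
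$$
	F_{\mu_a}(b)=\diag(0,f_1,\dots,f_d),\qquad f_j:=1-a_j^2/N\geq0 .
$$

The operator $b(Y)$ is positive and invertible on $\C^{d+1}\otimes\mathcal M$. Let $V$ be the solution there of $b(Y)V=(\zeta\otimes\Omega,0,\dots,0)$, and let $(y_0,\dots,y_d)\in\mathcal K^{d+1}$ be its component along $\Omega$. Then
$$
	\langle y_0,\zeta\rangle=\langle V,b(Y)V\rangle>0 .
$$
On the other hand, $b(Y)$ and $b(X)$ differ only in the block corresponding to $\Omega$. Eliminating the component of $V$ along $Q\cF$, on which the diagonal block is the invertible operator $b(T)$, we obtain
$$
	\Big(F_{\mu_a}(b)\otimes1-\sum_ib_i\otimes Z_i\Big)(y_0,\dots,y_d)=(\zeta,0,\dots,0).
$$
That is, $\zeta=-\sum_j\sqrt{p_j}\,Z_jy_j$ and $\sqrt{p_j}\,Z_jy_0=f_jy_j$ for $j\geq1$. Therefore
$$
	\langle y_0,\zeta\rangle=-\sum_{j\geq1}f_j\|y_j\|^2\leq0,
$$
which is a contradiction.
\end{proof}

Two questions remain open. Theorem \ref{thm:loewner} rules out univalence as a characterization of monotone limits in several variables, but it does not supply another one. And Theorem \ref{thm:cramer} concerns a constant covariance. Since $\rhd$ is not commutative, products such as $\gamma_{C_1}\rhd\gamma_{C_2}$ with non-proportional $C_1,C_2$ are not of this form, and we do not know their divisors.

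\begin{thebibliography}{99}

\bibitem{BV} H.~Bercovici, D.~Voiculescu, \emph{Superconvergence to the central limit and failure of the Cram\'er theorem for free random variables}, Probab. Theory Related Fields \textbf{103} (1995), 215--222.

\bibitem{BW} M.~Bo\.zejko, J.~Wysocza\'nski, \emph{Remarks on $t$-transformations of measures and convolutions}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{37} (2001), 737--761.

\bibitem{Cr} H.~Cram\'er, \emph{\"Uber eine Eigenschaft der normalen Verteilungsfunktion}, Math. Z. \textbf{41} (1936), 405--414.

\bibitem{Du} P.~L.~Duren, \emph{Univalent functions}, Springer, 1983.

\bibitem{EP} K.~Ebrahimi-Fard, F.~Patras, \emph{Monotone, free, and boolean cumulants: a shuffle algebra approach}, Adv. Math. \textbf{328} (2018), 112--132.

\bibitem{EP2} K.~Ebrahimi-Fard, F.~Patras, \emph{Shuffle group laws: applications in free probability}, Proc. Lond. Math. Soc. \textbf{119} (2019), 814--840.

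\bibitem{FHS} U.~Franz, T.~Hasebe, S.~Schlei\ss inger, \emph{Monotone increment processes, classical Markov processes, and Loewner chains}, Dissertationes Math. \textbf{552} (2020), 1--119.

\bibitem{HS} T.~Hasebe, H.~Saigo, \emph{Joint cumulants for natural independence}, Electron. Commun. Probab. \textbf{16} (2011), 491--506.

\bibitem{Je} D.~Jekel, \emph{Operator-valued chordal Loewner chains and non-commutative probability}, J. Funct. Anal. \textbf{278} (2020), 108452.

\bibitem{Le} F.~Lehner, \emph{Computing norms of free operators with matrix coefficients}, Amer. J. Math. \textbf{121} (1999), 453--486.

\bibitem{Mu} N.~Muraki, \emph{Monotonic independence, monotonic central limit theorem and monotonic law of small numbers}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{4} (2001), 39--58.

\bibitem{NS} A.~Nica, R.~Speicher, \emph{Lectures on the combinatorics of free probability}, Cambridge University Press, 2006.

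\bibitem{Ri} \'E.~Ricard, \emph{The von Neumann algebras generated by $t$-Gaussians}, Ann. Inst. Fourier \textbf{56} (2006), 475--498.

\bibitem{SH} C.-X.~Soong, T.~Hasebe, \emph{Khintchine's limit theorem for monotone convolutions}, arXiv:2611.11968.

\bibitem{SW} R.~Speicher, R.~Woroudi, \emph{Boolean convolution}, in: Free probability theory, Fields Inst. Commun. \textbf{12}, Amer. Math. Soc., 1997, 267--279.

\end{thebibliography}

\end{document}
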